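\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{statement}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bH{\mathbb{H}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\sS{\mathsf{S}}
\newcommand\trho{\widetilde{\rho}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\QSD{\mathbf{QSD}}

\begin{document}

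\title[Sharp weights for equations with gradient noise]
{The sharp range of weights for stochastic parabolic equations with gradient noise in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range of weights in the weighted $L_p$-theory, $p\geq2$, of the Dirichlet problem for
$$
\mathrm{d}u=(a^{ij}D_{ij}u+f)\dd t+(\sigma^{ik}D_iu+g^k)\dd w^k_t\,,\qquad \tfrac12\sigma\sigma^*\leq\kappa a\,,\quad \kappa<1\,.
$$
Let $\Omega\subsetneq\bR^d$ be convex, or a bounded domain with the vanishing exterior Reifenberg condition, such as a $C^1$-domain.
The problem is well posed with the weight $d(x,\partial\Omega)^{\theta-d}$ for all such coefficients if and only if
$$
d-1-\lambda_\kappa(p)<\theta<d-1\,.
$$
Here $\lambda_\kappa(p)$ is the $p$-th moment exponent for the survival of a Brownian particle above a Brownian wall.
We have $\lambda_\kappa(2)=\pi/\arccos(-\kappa)$, and $\lambda_\kappa(p)\sim\frac{1-\kappa}{2\kappa}\log p$ as $p\to\infty$ if $\kappa>0$.
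The proof rests on a solvability criterion valid in every domain with the Hardy inequality.
As applications, we prove H\"older continuity up to the boundary under the volume density condition, and we show that the optimal boundary H\"older exponent on the half-line is $\sup_p(\lambda_\kappa(p)-2)/p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Krylov's weighted Sobolev spaces $H^\gamma_{p,\theta}(\Omega)$ were designed for stochastic parabolic equations, whose solutions have derivatives that blow up at the boundary. The model problem is
\begin{equation}\label{spde}
\begin{gathered}
\mathrm{d}u=(a^{ij}D_{ij}u+f)\dd t+(\sigma^{ik}D_iu+g^k)\dd w^k_t\quad\text{in }(0,T]\times\Omega\,;\\
u(0,\cdot)=0\quad;\quad u=0\ \text{ on }\partial\Omega\,,
\end{gathered}
\end{equation}
where $w^1,w^2,\ldots$ are independent Wiener processes relative to a filtration $(\cF_t)$.
For $\nu\in(0,1]$ and $\kappa\in[0,1)$, let $\cC(\nu,\kappa)$ be the class of predictable pairs $(a,\sigma)$, independent of $x$, such that $a$ is symmetric and
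\begin{equation}\label{coef}
\nu\leq e\cdot ae\leq\nu^{-1}\quad\text{and}\quad|\sigma^*e|_{\ell_2}^2\leq 2\kappa\,e\cdot ae\quad\text{for all unit vectors }e\,.
\end{equation}
Coefficients depending on $x$ are treated in Corollary \ref{variable}.

The solution is measured with the weight $\rho^{\theta-d}$, where $\rho(x):=d(x,\partial\Omega)$, so a smaller $\theta$ means faster decay at the boundary. The basic question of the theory is which $\theta$ are allowed.
When $\sigma\neq0$, the answer has to our knowledge been unknown even for $\Omega=\bR_+$, $p=2$, and constant coefficients.

This paper answers the question. Let $W$ and $B$ be independent standard Brownian motions, and put
\begin{equation}\label{lambda}
\begin{gathered}
\sS(x):=\bP\big(x+\sqrt{\kappa}\,W_r+\sqrt{1-\kappa}\,B_r>0\text{ for all }r\in[0,1]\,\big|\,W\big)\,,\\
\lambda_\kappa(p):=\lim_{x\searrow0}\frac{\log\bE\,\sS(x)^p}{\log x}\,.
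\end{gathered}
\end{equation}
For a class of domains containing all convex domains and all bounded $C^1$-domains, we prove that the admissible range is exactly
\begin{equation}\label{range}
d-1-\lambda_\kappa(p)<\theta<d-1\,.
\end{equation}
Earlier work is discussed in Section \ref{history}, and the results are stated in Section \ref{summary}.

\subsection{Historical remarks and outline of the method}\label{history}
\,

\vspace{1mm}\noindent\textbf{Historical remarks on the range of weights.}
For the Poisson and heat equations in a half space, Krylov \cite{Kr99a} found the sharp range $d-1-p<\theta<d-1$.
Seo \cite{Seo1,Seo2} built a theory of these two equations in domains that admit the Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega|v|^2\rho^{-2}\dd x\leq \mathrm{C}_0\int_\Omega|\nabla v|^2\dd x\quad\text{for all }v\in C_c^\infty(\Omega)\,.
\end{equation}
Using superharmonic functions as weights, he recovered Krylov's range in convex domains and under a vanishing exterior Reifenberg condition. We take \cite{Seo1} as our starting point and use its function spaces and classes of domains.

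For \eqref{spde}, the theory begins with the case $p=2$, $\theta=d-2$ in \cite{Kr94}. Krylov and Lototsky \cite{KL1,KL2} treated the half-line and the half space, and reached the range
\begin{equation}\label{KL}
d-1-\frac{p}{1+(p-1)\kappa}<\theta<d-1\,.
\end{equation}
Kim \cite{Kim04} extended their theory to $C^1$-domains. In \cite{Kim14} he treated bounded domains with \eqref{hardy} for $\theta$ near $d-2$. (Our $\theta+p$ is called $\theta$ in these papers.)
The length of the interval \eqref{KL} stays below $1/\kappa$, whereas the length of \eqref{range} tends to infinity with $p$. Already for $p=2$, \eqref{range} is strictly larger than \eqref{KL} for every $\kappa\in(0,1)$.

\vspace{1mm}\noindent\textbf{Remark on boundary continuity.}
A random translation turns \eqref{spde} with $g=0$ into a heat equation in a domain whose boundary moves along a Brownian path.
Krylov \cite{Kr03} used this observation and a square root law on the half-line. He showed that solutions are continuous up to the boundary, although their H\"older exponent becomes arbitrarily small as $\kappa\to1$.
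Gerencs\'er \cite{Ger} proved H\"older continuity with some positive exponent for a general class of equations in $C^1$-domains. These works do not identify the optimal exponent.

\vspace{1mm}\noindent\textbf{Remark on the exponent.}
The almost sure decay of the survival probability above a Brownian wall was studied by Mallein and Mi\l o\'s \cite{MM}. We use the FKG inequality in a similar way.
The integer moments of $\sS$ occur in the Brownian pursuit problem, and the case $\kappa=1/2$ of Proposition \ref{values}.(3) is a theorem of Li and Shao \cite{LS}.

\vspace{1mm}\noindent\textbf{Outline of the method.}
It\^o's formula with a deterministic supersolution as the weight, in the spirit of \cite{Seo1}, gives the estimate for $\theta$ near $d-1$. With the power weights $\rho^\mu$, the same computation stops at \eqref{KL}.
To go further we split the free term at each length scale $r$. The part within distance $r$ of the boundary is handled by the energy estimate. What reaches the much thinner layer $\{\rho<\epsilon r\}$ from earlier times is small, by the $p$-th moment of the survival probability given the noise. Integration in $r$ closes the estimate.
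Random coefficients are compared with constant ones by adding independent noise and changing time.

\subsection{Summary of the results under various domain conditions}\label{summary}
Let $\Omega\subsetneq\bR^d$ be a domain and $p\in[2,\infty)$. We use the spaces $H^\gamma_{p,\theta}(\Omega)$, $\gamma\in\bR$, of \cite{Lo} and \cite[Section 3.2]{Seo1}. For integers $n\geq0$,
$$
\|v\|_{H^n_{p,\theta}}^p\simeq\sum_{k=0}^n\int_\Omega|\rho^kD^kv|^p\rho^{\theta-d}\dd x\,.
$$
The space $\bH^\gamma_{p,\theta}$ consists of the predictable processes (real- or $\ell_2$-valued) with
$$
\|h\|_{\gamma,\theta}^p:=\bE\int_0^T\|h(t)\|^p_{H^\gamma_{p,\theta}}\dd t<\infty\,.
$$
Equation \eqref{spde} is understood in the sense of distributions on $\Omega$.
If \eqref{hardy} holds and $\rho f$, $g$ are square integrable in $(\omega,t,x)$, then the classical $L_2$-theory gives a unique solution with $\bE\int_0^T\|u\|^2_{\mathring W^1_2(\Omega)}\dd t<\infty$. We call it the \emph{variational solution}.

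\begin{statement}[$\Omega,p,\theta$]\label{St}
For every $\gamma\in\bR$, $T<\infty$, $f\in\bH^\gamma_{p,\theta+2p}$ and $g\in\bH^{\gamma+1}_{p,\theta+p}$, equation \eqref{spde} has a unique solution $u\in\bH^{\gamma+2}_{p,\theta}$. It is the variational solution whenever $\rho f$ and $g$ are square integrable, and
\begin{equation}\label{est}
\|u\|_{\gamma+2,\theta}\leq N\big(\|f\|_{\gamma,\theta+2p}+\|g\|_{\gamma+1,\theta+p}\big)
\end{equation}
with $N$ independent of $f$, $g$ and $T$.
\end{statement}

\vspace{1mm}\noindent\textbf{\ref{summary}.1. (Section \ref{appI}) Convex domains and the exterior Reifenberg condition.}
A bounded domain satisfies the \emph{vanishing exterior Reifenberg condition} if for each $\delta>0$ there is $R_\delta>0$ with the following property: for all $z\in\partial\Omega$ and $r\leq R_\delta$, some unit vector $e$ satisfies
\begin{equation}\label{flat}
\Omega\cap B_r(z)\subset\{x\,:\,(x-z)\cdot e>-\delta r\}\,.
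\end{equation}
For bounded domains this is the condition $\langle\mathrm{TVER}\rangle^*$ of \cite{Seo1}. It holds for $C^1$-domains, vanishing Reifenberg domains, and domains with a uniform exterior ball condition. A convex domain satisfies \eqref{flat} for all $r$, and we then put $R_\delta=\infty$.

\begin{thm}\label{main}
Let $\Omega$ be convex, or bounded with the vanishing exterior Reifenberg condition.
\begin{enumerate}
\item If $\theta$ satisfies \eqref{range}, then Statement \ref{St} $(\Omega,p,\theta)$ holds for all $(a,\sigma)\in\cC(\nu,\kappa)$, with $N=N(d,p,\gamma,\theta,\nu,\kappa,\Omega)$.
\item If $\theta$ does not satisfy \eqref{range}, then the statement fails for $a=I$, $\sigma=\sqrt{2\kappa}\,I$. In a bounded $C^1$-domain, it fails for every constant pair $(a,\sigma)$ for which $\kappa$ is the least constant in \eqref{coef}.
\end{enumerate}
\end{thm}

\begin{prop}\label{values}
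The limit in \eqref{lambda} exists for all $p\geq0$, and the following hold.
\begin{enumerate}
\item $\lambda_\kappa$ is concave and nondecreasing, $\lambda_\kappa(0)=0$, and $\lambda_\kappa(1)=1$. In particular, $1\leq\lambda_\kappa(p)\leq p$ for $p\geq1$. Moreover, $\lambda_0(p)=p$.
\item For an integer $n\geq2$, $\lambda_\kappa(n)(\lambda_\kappa(n)+n-2)$ is the first Dirichlet eigenvalue of the regular simplex in $\mathbb S^{n-1}$ with dihedral angles $\arccos(-\kappa)$. In particular,
$$
\lambda_\kappa(2)=\frac{\pi}{\arccos(-\kappa)}\,.
$$
\item If $\kappa>0$, then $\lambda_\kappa(p)/\log p\to(1-\kappa)/(2\kappa)$ as $p\to\infty$.
\end{enumerate}
\end{prop}

\begin{example}
In a bounded $C^1$-domain, the choice $\gamma=-1$, $\theta=d-p$ is the unweighted theory, with $u$ in $\mathring W^1_p$, $f$ in $W^{-1}_p$ and $g$ in $L_p$. This $\theta$ is admissible exactly when $\lambda_\kappa(p)>p-1$. For $\kappa>0$, this fails for all large $p$.
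For $a=\sigma=I$ we have $\kappa=1/2$ and $\lambda_\kappa(2)=3/2$, so $\lambda_\kappa(3)\leq2$ by concavity. Thus the unweighted theory fails at $p=3$, even in a ball.
\end{example}

\vspace{1mm}\noindent\textbf{\ref{summary}.2. (Section \ref{solv}) Domains with the Hardy inequality.}
In general domains, the lower endpoint is governed by the condition $\QSD(p,\beta)$ of Definition \ref{QSD}. Roughly, it says that the $p$-th moment of the survival probability, integrated over a boundary layer of relative width $\epsilon$, is $O(\epsilon^\beta)$.

\begin{thm}\label{general}
Let $\Omega$ admit \eqref{hardy}, $(a,\sigma)\in\cC(\nu,\kappa)$, and $\theta\leq d-2$. If $\QSD(p,\beta)$ holds for some $\beta>d-\theta$, then Statement \ref{St} $(\Omega,p,\theta)$ holds. The converse is true if $(a,\sigma)$ is constant and $\theta>d-2p$.
\end{thm}

\vspace{1mm}\noindent\textbf{\ref{summary}.3. (Section \ref{appII}) Fat exterior and H\"older continuity.}

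\begin{thm}\label{density}
Suppose that $|B_r(z)\setminus\Omega|\geq\epsilon_0r^d$ for all $z\in\partial\Omega$ and $r>0$, where $\epsilon_0>0$. There are $c_1,p_0>0$, depending only on $d,\nu,\kappa,\epsilon_0$, such that Statement \ref{St} $(\Omega,p,\theta)$ holds, uniformly in $(a,\sigma)\in\cC(\nu,\kappa)$, whenever
$$
p\geq p_0\quad\text{and}\quad d-c_1\log p<\theta\leq d-2\,.
$$
Moreover, $\theta=-3$ is allowed for $p\geq p_0$, and then
$$
\bE\sup_{t\leq T}\Big(\sup_\Omega\rho^{-1/p}|u(t)|+[u(t)]_{C^{0,1/p}(\Omega)}\Big)^p\leq N\big(\|f\|^p_{0,2p-3}+\|g\|^p_{1,p-3}\big)\,.
$$
\end{thm}

By Theorem \ref{main}, the order $\log p$ cannot be improved when $\kappa>0$. On the half-line we also find the exact H\"older exponent.

\begin{thm}\label{holder}
Let $\Omega=\bR_+$ and $\kappa\in(0,1)$, and put
$$
\alpha_\kappa:=\sup_{p\geq2}\frac{\lambda_\kappa(p)-2}{p}\in(0,1)\,.
$$
Let $u$ be the variational solution of \eqref{spde}.
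\begin{enumerate}
\item Let $(a,\sigma)\in\cC(\nu,\kappa)$ and $|f|+|g|+x|Dg|\leq N(1+x)^{-3}$. If $0<\alpha<\alpha_\kappa$, then almost surely $\sup_xx^{-\alpha}|u(t,x)|+[u(t)]_{C^{0,\alpha}(\bR_+)}$ is bounded on $[0,T]$.
\item Let $a=1/2$, $\sigma=\sqrt\kappa$, $f=(1+x)^{-3}$ and $g=0$. If $\alpha>\alpha_\kappa$, then almost surely $x^{-\alpha}u(t,x)$ is unbounded on $(t_1,t_2)\times(0,1)$ for all $0\leq t_1<t_2\leq T$.
\end{enumerate}
\end{thm}

The case $\alpha=\alpha_\kappa$ and the optimal H\"older exponent in curved domains are not settled here.

\subsection{Notation}
\begin{itemize}
\item $N$ and $c$ denote positive constants that may change from line to line. They do not depend on the choice of $(a,\sigma)$ in $\cC(\nu,\kappa)$, except through constants in the hypotheses. They do not depend on $T$ unless we say so.
\item We always write $b:=d-\theta$, so that \eqref{range} reads $1<b<1+\lambda_\kappa(p)$.
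\item $\Omega_r:=\{x\in\Omega:\rho(x)<r\}$.
\item $\trho\simeq\rho$ is a regularized distance, with $|D^k\trho|\leq N_k\rho^{1-k}$.
\item $\{\zeta_n\}_{n\in\mathbb Z}$ is the partition of unity, with $\rho\simeq\ee^n$ on $\operatorname{supp}\zeta_n$, that defines the norm
$\|v\|^p_{H^\gamma_{p,\theta}}=\sum_n\ee^{n\theta}\|(\zeta_nv)(\ee^n\cdot)\|^p_{H^\gamma_p(\bR^d)}$.
\item Constant coefficients are non-random and independent of $t$.
\end{itemize}

\section{Key estimates for the stochastic equation}\label{key}

In Sections \ref{key} and \ref{solv}, $\Omega$ admits \eqref{hardy} and $(a,\sigma)\in\cC(\nu,\kappa)$.
We call $(f,g)$ \emph{test data} if $f$ and the $g^k$ are finite sums of products of a bounded predictable process and a function in $C_c^\infty(\Omega)$, and only finitely many $g^k$ are nonzero.
By cutting off and mollifying (see \cite[Appendix A]{Seo1}), test data are dense in the data spaces of Statement \ref{St}. If $\rho f$ and $g$ are square integrable, then the approximation can be made in this norm at the same time.

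We say that $(Z_b)$ holds if there is $N$ such that, for all $T$ and all test data with $g=0$, the variational solution satisfies
\begin{equation}\label{Z}
\bE\int_0^T\!\!\int_\Omega|u|^p\rho^{-b}\dd x\dd t\leq N\,\bE\int_0^T\!\!\int_\Omega|f|^p\rho^{2p-b}\dd x\dd t\,.
\end{equation}
The aim of this section is the following reduction.

\begin{thm}\label{reduction}\,
\begin{enumerate}
\item Statement \ref{St} $(\Omega,p,\theta)$ is equivalent to $(Z_b)$.
\item $(Z_2)$ holds.
\item If $(Z_b)$ holds, then so does $(Z_{b'})$ for all $b'>b$ close enough to $b$.
\end{enumerate}
\end{thm}

We need two lemmas. The first is the localization argument of \cite{Kr99a,Kim14,Seo1}.

\begin{lemma}\label{local}
If $u\in\bH^\mu_{p,\theta}$ solves \eqref{spde} for some $\mu\in\bR$, then for every $\gamma\in\bR$,
$$
\|u\|_{\gamma+2,\theta}\leq N\big(\|u\|_{\mu,\theta}+\|f\|_{\gamma,\theta+2p}+\|g\|_{\gamma+1,\theta+p}\big)\,.
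$$
\end{lemma}

\begin{proof}
By iteration it is enough to consider $\mu=\gamma+1$.
We use the following result in $\bR^d$ \cite[Theorem 4.10]{Kr99b}: for free terms in $L_p(H^\gamma_p)$ and $L_p(H_p^{\gamma+1})$, equation \eqref{spde} has a unique solution $v$ in $L_p(H_p^{\gamma+2})$, and the norms of the free terms bound $D^2v$ in $L_p(H^\gamma_p)$, uniformly in $T$.

The function
\begin{equation}\label{vn}
v_n(t,x):=(\zeta_nu)(\ee^{2n}t,\ee^nx)
\end{equation}
solves such an equation, with coefficients in $\cC(\nu,\kappa)$. Its free terms are the rescalings of
$$
\ee^{2n}\big(\zeta_nf-2a^{ij}D_i\zeta_nD_ju-ua^{ij}D_{ij}\zeta_n\big)\quad\text{and}\quad\ee^n\big(\zeta_ng^k-u\sigma^{ik}D_i\zeta_n\big)\,.
$$
By uniqueness in $L_p(H_p^{\gamma+1})$, the quoted estimate applies to $v_n$. Multiply its $p$-th power by $\ee^{n(\theta+2)}$ and sum over $n$.
\end{proof}

\begin{lemma}\label{energy}
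Let $M\geq0$, let $(f,g)$ be test data, and let $v$ be the variational solution of \eqref{spde} with $f-M\rho^{-2}v$ in place of $f$. Assume one of the following:
\begin{enumerate}
\item $b=2$ and $M=0$.
\item There are $c_0>0$ and a locally Lipschitz $\psi\simeq\rho^{2-b}$ such that $\rho|\nabla\psi|\leq N\psi$ and
$$
A^{ij}D_{ij}\psi\leq(M-c_0)\rho^{-2}\psi
$$
in the sense of distributions, for every symmetric matrix $\nu I\leq A\leq\nu^{-1}I$.
\end{enumerate}
Then $\|v\|_{0,\theta}\leq N(\|f\|_{0,\theta+2p}+\|g\|_{0,\theta+p})$.
\end{lemma}

\begin{proof}
In case (1) put $\psi=1$. Let $\psi_m:=\min(\psi,m)$, where $m$ is so large that $\psi<m$ on the supports of $f$ and $g$.
For $K>0$, define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(z)=\min(|z|,K)^{p-2}$. Uniformly in $K$,
\begin{equation}\label{Phi}
\Phi\simeq z^2\Phi''\,,\quad\Phi\leq z\Phi'\,,\quad|\Phi'|\leq N\Phi^{1-1/p}\,,\quad\Phi''\leq N\Phi^{1-2/p}\,.
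\end{equation}
By \eqref{hardy}, the map $h\mapsto\Phi'(h)\psi_m$ acts continuously on $\mathring W^1_2(\Omega)$ with linear growth. Hence It\^o's formula for variational solutions \cite{Kr13} applies to $\int\Phi(v)\psi_m\dd x$, and it gives
\begin{align*}
0\leq\bE\int_0^T\!\!\int_\Omega\Big[&\Phi''(v)\psi_m\big(\tfrac12|\sigma^*\nabla v+g|^2-\nabla v\cdot a\nabla v\big)+\Phi'(v)f\psi_m\\
&-\nabla\Phi(v)\cdot a\nabla\psi_m-M\rho^{-2}v\Phi'(v)\psi_m\Big]\dd x\dd t\,.
\end{align*}
Since $\kappa<1$, the expression in round brackets is at most $-c|\nabla v|^2+N|g|^2$.

In case (2), $\psi_m$ is the minimum of two supersolutions of $a^{ij}D_{ij}-M\rho^{-2}$. Therefore
$$
a^{ij}D_{ij}\psi_m-M\rho^{-2}\psi_m\leq-c_0\rho^{-2}\psi1_{\{\psi<m\}}\,.
$$
We may test this inequality with $\Phi(v)$, by approximating $v$ with functions in $C_c^\infty(\Omega)$ and using \eqref{hardy}.
In case (1), we instead apply \eqref{hardy} to $\int_0^v\sqrt{\Phi''(z)}\dd z$, whose square is comparable to $\Phi(v)$. In both cases,
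$$
\bE\int_0^T\!\!\int_{\{\psi<m\}}\Phi(v)\rho^{-2}\psi\dd x\dd t\leq N\,\bE\int_0^T\!\!\int_\Omega\big(|\Phi'(v)f|+\Phi''(v)|g|^2\big)\psi\dd x\dd t\,.
$$
The left side is finite by \eqref{hardy}. Apply \eqref{Phi} and Young's inequality, and let $m,K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
(1) The statement clearly implies $(Z_b)$. Conversely, assume $(Z_b)$. By density, \eqref{Z} holds whenever $\rho f$ is square integrable.
Let $u$ be the variational solution for test data $(f,g)$. For $M$ large, $\psi=\trho^{\,2-b}$ satisfies condition (2) of Lemma \ref{energy}. With $v$ as in that lemma, $u-v$ is the variational solution for the data $(M\rho^{-2}v,0)$. Hence
$$
\|u\|_{0,\theta}\leq N\|v\|_{0,\theta}\leq N\big(\|f\|_{0,\theta+2p}+\|g\|_{0,\theta+p}\big)\,.
$$
Together with Lemma \ref{local}, this gives \eqref{est} for test data and $\gamma\geq0$, and then existence by density.

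Next let $\gamma<0$, and let $(f,g)$ be test data. Let $z_n$ solve the rescaled equation in $\bR^d$ with the extra drift $-z_n$ and with the rescalings of $(\ee^{2n}\zeta_nf,\ee^n\zeta_ng)$ as free terms.
The norm of $z_n$ in $L_p(H^{\gamma+2}_p)$ is bounded by those of the free terms, uniformly in $T$. Indeed, if the free terms are supported in $[j,j+1]$, we apply the whole-space theorem to $\ee^{t-j}z_n$. On $[j,j+k]$ it bounds the second derivatives uniformly in $k$, and the equation then bounds the full norm with polynomial growth in $k$. Thus $z_n$ decays exponentially, and we can sum over $j$.

Scale $z_n$ back, multiply it by a smooth cutoff in $\ee^{-n}\trho$ that equals $1$ on $\operatorname{supp}\zeta_n$, and let $z$ be the (finite) sum of these functions.
Then $u-z$ is the variational solution for data $(f',g')$, where $f'$ involves only $z_n$ and $Dz_n$, and $g'$ only $z_n$. Consequently
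$$
\|z\|_{\gamma+2,\theta}+\|f'\|_{\gamma+1,\theta+2p}+\|g'\|_{\gamma+2,\theta+p}\leq N\big(\|f\|_{\gamma,\theta+2p}+\|g\|_{\gamma+1,\theta+p}\big)\,.
$$
So \eqref{est} for $\gamma+1$ implies \eqref{est} for $\gamma$. By induction and density, we obtain existence, \eqref{est}, and agreement with the variational solution for all $\gamma$.

For uniqueness, let $u\in\bH^{\gamma+2}_{p,\theta}$ solve \eqref{spde} with $f=g=0$. By Lemma \ref{local}, $u\in\bH^2_{p,\theta}$.
Take $\chi_j\in C_c^\infty(\Omega)$ with $\rho^k|D^k\chi_j|\leq N_k$, such that $\chi_j=1$ on any given compact set for large $j$.
Then $\chi_ju$ is the variational solution for the data
$$
\big(-2a^{il}D_i\chi_jD_lu-ua^{il}D_{il}\chi_j\,,\ -u\sigma^{ik}D_i\chi_j\big)\,.
$$
These tend to $0$ in $\bH^0_{p,\theta+2p}\times\bH^1_{p,\theta+p}$, so $u=0$.

(2) This is case (1) of Lemma \ref{energy}.

(3) Let $u\in\bH^2_{p,\theta}$ be the solution for test data $(f,0)$, and put $\chi:=(\trho+\delta)^{-\eta}$ with $\delta,\eta\in(0,1)$.
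The function $\chi$ is bounded, and $\rho|D\chi|+\rho^2|D^2\chi|\leq N\eta\chi$. Apply \eqref{est} with $\gamma=0$ to $\chi u$ to obtain
$$
\|\chi u\|_{2,\theta}\leq N\|\chi f\|_{0,\theta+2p}+N\eta\|\chi u\|_{1,\theta}\,,
$$
where $N$ is independent of $\delta$ and $\eta$. For small $\eta$ the last term is absorbed. Letting $\delta\to0$ gives $(Z_{b+p\eta})$.
\end{proof}

We close this section with the extension to variable coefficients. It applies to the bounded domains in Theorems \ref{main}.(1) and \ref{density}, and it requires no flattening of the boundary.

\begin{corollary}\label{variable}
Let $\Omega$ be bounded, and let Statement \ref{St} $(\Omega,p,\theta)$ hold uniformly in $\cC(\nu,\kappa)$. Suppose that $(a(\cdot,x),\sigma(\cdot,x))\in\cC(\nu,\kappa)$ for each $x\in\Omega$. Suppose also that $a$ is uniformly continuous and $\sigma$ is Lipschitz in $x$, uniformly in $(\omega,t)$. Then existence, uniqueness and \eqref{est} hold for $\gamma=0$, with $N$ depending also on $T$ and on the moduli of continuity.
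\end{corollary}

\begin{proof}
Take a finite smooth partition of unity on $\overline\Omega$ with supports of small diameter, and freeze the coefficients on each support. The errors of highest order are absorbed. We get \eqref{est} on every interval $(0,t)$, with the extra term $N\|u\|_{1,\theta+p}$ on the right.
Since
$$
\|v\|_{H^1_{p,\theta+p}}^2\leq N\|v\|_{H^2_{p,\theta}}\|v\|_{H^0_{p,\theta+2p}}\,,
$$
this term can be replaced by $N\|u\|_{0,\theta+2p}$.
By the equation and the Burkholder--Davis--Gundy inequality, $\bE\|u(t)\|^p_{H^0_{p,\theta+2p}}$ is at most $N(T)$ times the $p$-th powers of the norms in \eqref{est} on $(0,t)$. Gr\"onwall's inequality now gives the a priori estimate.
The conditions \eqref{coef} are convex in $(a,\sigma)$, so the method of continuity completes the proof.
\end{proof}

\section{Survival probabilities and solvability}\label{solv}

\subsection{The survival probability given the noise}
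Put $\xi^i_t:=\int_0^t\sigma^{ik}_r\dd w^k_r$. For each fixed $\omega$, let $\xi'$ be a continuous centered Gaussian process with independent increments and covariance $\int_0^t(2a-\sigma\sigma^*)\dd r$. It is defined on an auxiliary space with probability $\bP'$ and expectation $\bE'$.
Note that $2a-\sigma\sigma^*\geq2(1-\kappa)\nu I$. The exponential martingale inequality gives
\begin{equation}\label{tail}
\bE\Big[\exp\Big(c\sup_{s\leq r\leq t}\frac{|\xi_r-\xi_s|^2}{t-s}\Big)\,\Big|\,\cF_s\Big]\leq N\,,
\end{equation}
and the same bound holds for $\xi'$ under $\bE'$.

The \emph{backward path} from $(t,x)$ is
$$
X_s:=x+(\xi_t-\xi_s)+(\xi'_t-\xi'_s)\,,\qquad0\leq s\leq t\,.
$$
Define the $\cF_t$-measurable quantities
\begin{gather*}
P_{s,t}h(x):=\bE'\big[h(X_s)\,;\,X_r\in\Omega\text{ for all }r\in[s,t]\big]\,,\\
\cG f(t,x):=\int_0^tP_{s,t}f(s,\cdot)(x)\dd s\,,\qquad S_\ell(t,x):=P_{t-\ell^2,t}1(x)\,.
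\end{gather*}
Since $\xi'$ has independent increments, $P_{s,t}=P_{r,t}P_{s,r}$ for $s\leq r\leq t$.

\begin{lemma}\label{FK}
For test data $(f,0)$, the variational solution equals $\cG f$ almost everywhere.
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be compact. Let $V\geq0$ be smooth and bounded with all its derivatives, and vanish exactly on $K$. Put
$$
u_m(t,x):=\bE'\int_0^tf(s,X_s)\exp\Big(-m\int_s^tV(X_r)\dd r\Big)\dd s\,.
$$
By the Feynman--Kac formula, for fixed $\omega$ the function $v(t,x):=u_m(t,x-\xi_t)$ solves
$$
v_t=(a-\tfrac12\sigma\sigma^*)^{ij}D_{ij}v-mV(x-\xi_t)v+f(t,x-\xi_t)\quad\text{in }\bR^d\,.
$$
By the It\^o--Wentzell formula, $u_m$ solves \eqref{spde} in $\bR^d$ with the data $(f-mVu_m,0)$. The energy estimate bounds $u_m$ in $L_2(W^1_2(\bR^d))$, independently of $m$ and $K$.

As $m\to\infty$, the exponential tends to the indicator of the event $X([s,t])\subset K$. So the limit of $u_m$ vanishes outside $K$, takes values in $\mathring W^1_2(\Omega)$, and solves the equation in the interior of $K$.
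Finally let $K$ exhaust $\Omega$. The pointwise limit is $\cG f$, and the weak limit is the variational solution.
\end{proof}

By Lemma \ref{FK} and Fatou's lemma, $(Z_b)$ is equivalent to \eqref{Z} for $u=\cG f$ and all predictable $f\geq0$.

\begin{defn}\label{QSD}
We say that the \emph{quenched survival decay} condition $\QSD(p,\beta)$ holds if there is $N_0$ with the following property.
For each $\epsilon\in(0,1/3)$ there is $\ell_\epsilon\in(0,\infty]$, equal to $\infty$ if $\Omega$ is unbounded, such that for each $\ell<\ell_\epsilon$ some Borel function $m$ on $\Omega_{\epsilon\ell}$ satisfies
\begin{gather}
\bE\Big[\ell^{-2}\int_{s+2\ell^2}^{s+8\ell^2}S_\ell(t,x)^p\dd t\,\Big|\,\cF_s\Big]\leq m(x)\quad\text{for all }s\geq0,\ x\in\Omega_{\epsilon\ell}\,,\label{Q1}\\
\int_{\Omega_{\epsilon\ell}\cap B_\ell(y)}m\dd x\leq N_0\,\epsilon^\beta\ell^d\quad\text{for all }y\in\bR^d\,.\label{Q2}
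\end{gather}
\end{defn}

For constant coefficients, the left side of \eqref{Q1} is simply $6\,\bE S_\ell(\ell^2,x)^p$. The condition plays the role that harmonic measure decay plays in \cite{Seo1}.

\subsection{The solvability criterion}
Theorem \ref{general} follows from Theorem \ref{reduction} and the next result, applied with $b_0=2$.

\begin{thm}\label{criterion}\,
\begin{enumerate}
\item Let $b_0>0$. If $(Z_{b_0})$ and $\QSD(p,\beta)$ hold, then $(Z_b)$ holds for $b_0<b<\beta$.
\item Let $(a,\sigma)$ be constant and $0<b\leq2p$. If $(Z_b)$ holds, then $\QSD(p,\beta)$ holds for all $\beta<b$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For a predictable $h\geq0$, extended by zero outside $(0,T)$, write
$$
\langle h\rangle(x):=\Big(\bE\int_0^Th(t,x)^p\dd t\Big)^{1/p}\,,\qquad\cT_\ell h(t,x):=\int_{t-8\ell^2}^{t-2\ell^2}P_{s,t}h(s,\cdot)(x)\dd s\,.
$$

\textbf{Step 1.} We estimate $\cT_\ell$. Let $2\ell^2\leq t-s\leq8\ell^2$. The kernel $k(s,y;t,x)$ of $P_{s,t}$ satisfies
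\begin{equation}\label{kernel}
k(s,y;t,x)\leq N\ell^{-d}\min\Big(S_\ell(t,x)\,,\ \ee^{(|\xi_t-\xi_s|-|x-y|)/\ell}\Big)\,.
\end{equation}
The second bound holds for the Gaussian density of $X_s$. The first follows from $P_{s,t}=P_{t-\ell^2,t}P_{s,t-\ell^2}$, because the kernel of $P_{s,t-\ell^2}$ is at most $N\ell^{-d}$.

For fixed $x$ and $y$, H\"older's inequality gives
$$
\bE\int\Big(\int_{t-8\ell^2}^{t-2\ell^2}k\,h(s,y)\dd s\Big)^p\dd t\leq N\ell^{2p-2}\int\bE\Big[h(s,y)^p\int_{s+2\ell^2}^{s+8\ell^2}k^p\dd t\Big]\dd s\,.
$$
Since $h(s,y)$ is $\cF_s$-measurable, we may condition the inner integral on $\cF_s$. By \eqref{kernel}, \eqref{tail}, \eqref{Q1}, and Minkowski's inequality in $y$,
\begin{equation}\label{Tpoint}
\langle\cT_\ell h\rangle(x)\leq N\ell^{2-d}\int_\Omega\min\big(m(x)^{1/p},\ee^{-|x-y|/\ell}\big)\langle h\rangle(y)\dd y
\end{equation}
for $\ell<\ell_\epsilon$ and $x\in\Omega_{\epsilon\ell}$. With the exponential alone in place of the minimum, \eqref{Tpoint} holds for all $\ell$ and $x$.

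If $x\in\Omega_r$, then $|x-y|\geq\rho(y)-r$. Hence Jensen's inequality gives
\begin{equation}\label{Tsmall}
\int_{\Omega_r}\langle\cT_\ell h\rangle^p\dd x\leq N\ell^{2p}\int_\Omega\ee^{-\rho/(2r)}\langle h\rangle^p\dd y\qquad\text{for }\ell\leq r\,.
\end{equation}
Next fix $\eta\in(0,1)$ with $\beta':=(1-\eta)\beta>b$, and use $\min(A,B)\leq A^{1-\eta}B^\eta$ in \eqref{Tpoint}. We get
$$
\langle\cT_\ell h\rangle(x)^p\leq N\ell^{2p-d}m(x)^{1-\eta}\int_\Omega\ee^{-\eta|x-y|/\ell}\langle h\rangle(y)^p\dd y\,.
$$
By \eqref{Q2} and H\"older's inequality, the integral of $m^{1-\eta}$ over the part of $\Omega_{\epsilon\ell}$ in any ball of radius $\ell$ is at most $N\epsilon^{\beta'}\ell^d$. Summing over a cover of $\bR^d$ by such balls with bounded overlap, we obtain
\begin{equation}\label{Tgain}
\int_{\Omega_{\epsilon\ell}}\langle\cT_\ell h\rangle^p\dd x\leq N\epsilon^{\beta'}\ell^{2p}\int_\Omega\ee^{-c\rho/\ell}\langle h\rangle^p\dd y\qquad\text{for }\ell<\ell_\epsilon\,.
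\end{equation}
Here $N$ and $c$ are independent of $\epsilon$.

\textbf{Step 2.} We derive an inequality at one scale. Let $f\geq0$ be bounded with compact support in $x$, and put $u:=\cG f$.
For $0\leq s\leq t$,
$$
u(t)=P_{s,t}u(s)+\int_s^tP_{s',t}f(s')\dd s'\,.
$$
This also holds for $s<0$ if $u$ and $f$ are taken to vanish at negative times. Averaging over $s\in[t-8r^2,t-2r^2]$, we get for every $r>0$
$$
u\leq r^{-2}\cT_ru+\sum_{j\geq0}\cT_{2^{-j}r}\big(f1_{\{\rho\geq r\}}\big)+\cG\big(f1_{\{\rho<r\}}\big)\,.
$$
Estimate the three terms by \eqref{Tgain}, \eqref{Tsmall} and $(Z_{b_0})$, respectively. For $r<\ell_\epsilon$ this gives
\begin{equation}\label{onescale}
\begin{aligned}
\int_{\Omega_{\epsilon r}}\langle u\rangle^p\dd x\leq\ &N\epsilon^{\beta'}\int_\Omega\ee^{-c\rho/r}\langle u\rangle^p\dd x+Nr^{2p}\int_{\{\rho\geq r\}}\ee^{-c\rho/r}\langle f\rangle^p\dd x\\
&+Nr^{b_0}\int_{\Omega_r}\rho^{2p-b_0}\langle f\rangle^p\dd x\,.
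\end{aligned}
\end{equation}

\textbf{Step 3.} We integrate over the scales. For $\delta>0$, put
$$
I_\delta:=\int_\Omega\langle u\rangle^p\max(\rho,\delta)^{-b}\dd x\,,\qquad J:=\int_\Omega\langle f\rangle^p\rho^{2p-b}\dd x\,.
$$
Since $b>b_0$, $(Z_{b_0})$ shows that $I_\delta<\infty$. Moreover,
$$
\int_\delta^\infty r^{-b-1}\int_{\Omega_{\epsilon r}}\langle u\rangle^p\dd x\dd r\geq b^{-1}\epsilon^bI_\delta\,.
$$
On the part $r<\ell_\epsilon$ we use \eqref{onescale} and the elementary bounds
\begin{gather*}
\int_\delta^\infty r^{-b-1}\ee^{-c\rho/r}\dd r\leq N\max(\rho,\delta)^{-b}\,,\\
\int_0^\rho r^{2p-b-1}\ee^{-c\rho/r}\dd r=N\rho^{2p-b}\,,\qquad\int_\rho^\infty r^{b_0-b-1}\dd r=N\rho^{b_0-b}\,.
\end{gather*}
The result is
$$
\epsilon^bI_\delta\leq N\epsilon^{\beta'}I_\delta+NJ+\ell_\epsilon^{-b}\int_\Omega\langle u\rangle^p\dd x\,.
$$
The last term is present only if $\Omega$ is bounded, and then $\int\langle u\rangle^p\dd x\leq NJ$ by $(Z_{b_0})$.
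Since $\beta'>b$, we can fix $\epsilon$ so small that the first term on the right is absorbed. Letting $\delta\to0$ proves $(Z_b)$.

(2) Fix a ball $B_\ell(y)$ that meets $\Omega_{\epsilon\ell}$. Take $T=2\ell^2$ and $f(x):=\ee^{-|x-y|/\ell}$.
Since $b\leq2p$ and $\rho(x)\leq|x-y|+2\ell$, the right side of \eqref{Z} is at most $N\ell^{2+d+2p-b}$.
For $t\in[\ell^2,2\ell^2]$ and $x\in B_\ell(y)$, put
$$
R:=\ell^{-1}\sup_{t-\ell^2\leq s\leq t}|X_s-y|\,,\qquad Q(t,x):=\bE'\big[\ee^{-R}\,;\,X([t-\ell^2,t])\subset\Omega\big]\,.
$$
Then $\cG f\geq\ell^2Q$, and the law of $Q(t,x)$ does not depend on $t$. Hence \eqref{Z} gives
$$
\int_{\Omega_{\epsilon\ell}\cap B_\ell(y)}\bE Q^p\dd x\leq N\epsilon^b\ell^d\,.
$$
For $\eta\in(0,1)$, H\"older's inequality gives $S_\ell\leq Q^{1-\eta}(\bE'\ee^{R/\eta})^\eta$. By \eqref{tail}, it follows that $\bE S_\ell^p\leq N(\bE Q^p)^{1-\eta}$. One more application of H\"older's inequality yields \eqref{Q2} with $\beta=(1-\eta)b$.
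\end{proof}

\section{Application I - Convex domains and the exterior Reifenberg condition}\label{appI}

In this section $\Omega$ is as in Theorem \ref{main}. Such a domain satisfies the volume density condition of Theorem \ref{density}, and this condition implies \eqref{hardy} (see \cite{An} and \cite[Section 4.1]{Seo1}).

\subsection{Solvability}
We need one lemma for each end of the range. The barrier in the first is built by patching over scales, as in \cite{An,Seo1}.

\begin{lemma}\label{barrier}
$(Z_b)$ holds for all $b\in(1,2)$.
\end{lemma}

\begin{proof}
Put $\mu:=2-b\in(0,1)$. We verify condition (2) of Lemma \ref{energy} with $M=0$.
If $\Omega$ is convex, then $\rho$ is concave and $|\nabla\rho|=1$ almost everywhere, so $\psi=\rho^\mu$ works.

Let $\Omega$ be bounded. Take $K=K(d,\nu)$ such that $2\operatorname{tr}A-\frac K2e\cdot Ae\leq-1$ for all unit vectors $e$ and all $\nu I\leq A\leq\nu^{-1}I$. Take $q\in(0,1/2)$ with $q^2+3Kq\leq q^\mu/4$, and put $r_k:=q^kR_q$ for $k\geq0$.
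For $z\in\partial\Omega$, let $e$ satisfy \eqref{flat} with $\delta=q$ and $r=r_k$. On $\Omega\cap B_{r_k}(z)$ define
$$
\phi_{z,k}:=r_k^\mu\big(|y|^2+K(\tau-\tau^2/4)\big)\,,\qquad y:=\frac{x-z}{r_k}\,,\quad\tau:=y\cdot e+2q\in(q,2)\,.
$$
Then $\phi_{z,k}\simeq r_k^\mu$, $|\nabla\phi_{z,k}|\leq Nr_k^{\mu-1}$, and $A^{ij}D_{ij}\phi_{z,k}\leq-r_k^{\mu-2}$. In addition,
\begin{equation}\label{patch}
\phi_{z,k}\geq r_k^\mu/4\ \text{ if }|y|\geq1/2\quad;\quad\phi_{z,k}\leq r_{k+1}^\mu/4\ \text{ if }|y|\leq q\,.
\end{equation}
Fix $x_*\in\Omega$ and put $\phi_*:=\frac18r_0^\mu\big(2-|x-x_*|^2/\operatorname{diam}(\Omega)^2\big)$. Let $\psi(x)$ be the infimum of $\phi_*(x)$ and of all $\phi_{z,k}(x)$ with $|x-z|<r_k$.

Every such $k$ has $r_k>\rho(x)$, so $\psi\geq c\rho^\mu$. Choosing $z$ nearest to $x$ and $k$ maximal, or choosing $\phi_*$ if $\rho(x)\geq r_0$, we get $\psi\leq N\rho^\mu$.
By \eqref{patch}, if $|x-z|\geq r_k/2$, then $\phi_{z,k}(x)$ is at least $\phi_{z,k-1}(x)$, or at least $\phi_*(x)$ when $k=0$. Such competitors can be discarded.
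Hence on each ball $B_{\rho(x_0)/8}(x_0)$, $\psi$ is an infimum of competitors defined on the whole ball.
Since $\psi\leq N\rho^\mu$, only those with $r_k\simeq\rho(x_0)$ matter, and $\phi_*$ matters only if $\rho(x_0)\geq c$.
All of these satisfy $|\nabla\phi|\leq N\rho(x_0)^{\mu-1}$ and $A^{ij}D_{ij}\phi\leq-c\rho(x_0)^{\mu-2}$. Both inequalities pass to the infimum.
\end{proof}

The next lemma shows that constant coefficients are the worst case. The time integral is needed because the time change in the proof is random.

\begin{lemma}\label{compare}
Let $H$ be an open half space, and let $S^H_\ell$ denote $S_\ell$ for the domain $H$. If $0<\lambda<\lambda_\kappa(p)$, then for all $x\in H$, $s\geq0$ and $\ell>0$,
$$
\bE\Big[\ell^{-2}\int_{s+2\ell^2}^{s+8\ell^2}S^H_\ell(t,x)^p\dd t\,\Big|\,\cF_s\Big]\leq N\Big(\frac{d(x,\partial H)}{\ell}\Big)^{\lambda}\,.
$$
\end{lemma}

\begin{proof}
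Let $e$ be the inner normal of $H$. Put $\delta:=d(x,\partial H)$, $\alpha_t:=2e\cdot a_te$, and $A(t):=\int_s^t\alpha_r\dd r$.
Only the component $e\cdot\xi'$ enters $S^H_\ell$. By \eqref{coef}, we can realize it as
$$
\int_0^t\big(\kappa\alpha_r-|\sigma_r^*e|^2\big)^{1/2}\dd B'_r+\int_0^t\big((1-\kappa)\alpha_r\big)^{1/2}\dd B''_r\,,
$$
where $B'$ and $B''$ are Brownian motions, independent of each other and of the original probability space.
Let $M_t$ be the sum of $e\cdot\xi_t$ and the first integral. In the enlarged filtration, $M$ is a continuous martingale with $\mathrm d\langle M\rangle_t=\kappa\alpha_t\dd t$.
By the Dambis--Dubins--Schwarz theorem,
$$
M_t-M_s=\sqrt\kappa\,W_{A(t)}\qquad(t\geq s)
$$
for a Brownian motion $W$ independent of $\cF_s$. (If $\kappa=0$, then $M=0$ and any such $W$ will do.)

Let $\widehat S(t)$ be the probability, with respect to $B''$ alone, that the backward path from $(t,x)$ stays in $H$ during $[t-\ell^2,t]$. Then $S^H_\ell(t,x)$ is the average of $\widehat S(t)$ over $B'$. By Jensen's inequality, it suffices to prove the estimate for $\widehat S$.
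Since $A(t)-A(t-\ell^2)\geq h:=2\nu\ell^2$, we have $\widehat S(t)\leq\Sigma(A(t))$, where
$$
\Sigma(\tau):=\bP\big(\delta+\sqrt\kappa\,(W_\tau-W_{\tau-r})+\sqrt{1-\kappa}\,B_r>0\text{ for all }r\in[0,h]\,\big|\,W\big)
$$
and $B$ is an independent Brownian motion. The substitution $\tau=A(t)$ gives
$$
\int_{s+2\ell^2}^{s+8\ell^2}\widehat S(t)^p\dd t\leq\frac1{2\nu}\int_h^{16\ell^2/\nu}\Sigma(\tau)^p\dd\tau\,.
$$
For each fixed $\tau\geq h$, $\Sigma(\tau)$ is independent of $\cF_s$. By time reversal and scaling, it has the law of $\sS(\delta/\sqrt h)$. Finally, $\bE\sS(x)^p\leq Nx^\lambda$ for all $x>0$, by \eqref{lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.(1)]
By Lemma \ref{barrier} and Theorems \ref{criterion}.(1) and \ref{reduction}.(1), it is enough to prove $\QSD(p,1+\lambda)$ for every $\lambda\in(0,\lambda_\kappa(p))$.

Put $\ell_\epsilon:=\epsilon R_{\epsilon^2}$. Let $\ell<\ell_\epsilon$ and $x\in\Omega_{\epsilon\ell}$, and let $z\in\partial\Omega$ be nearest to $x$. By \eqref{flat}, there is a half space $H$ such that
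\begin{equation}\label{H}
\Omega\cap B_{\ell/\epsilon}(z)\subset H\quad\text{and}\quad d(x,\partial H)\leq2\epsilon\ell\,.
\end{equation}
A path from $x$ that stays in $\Omega$ either stays in $H$ or travels a distance at least $\ell/(2\epsilon)$. Thus
$$
S_\ell(t,x)\leq S_\ell^H(t,x)+\bP'\Big(\sup_{t-\ell^2\leq r\leq t}|X_r-x|\geq\frac{\ell}{2\epsilon}\Big)\,.
$$
By Lemma \ref{compare} and \eqref{tail}, \eqref{Q1} holds with the constant function $m=N\epsilon^\lambda$.

It remains to show that $|\Omega_{\epsilon\ell}\cap B_\ell(y)|\leq N\epsilon\ell^d$. Let $C$ be the convex hull of $\Omega\cap B_\ell(y)$.
If $x\in\Omega_{\epsilon\ell}\cap B_\ell(y)$, then $B_\ell(y)\subset B_{3\ell}(z)$. By \eqref{H}, $C\subset H$, and so $d(x,\partial C)\leq2\epsilon\ell$.
The set of points of $C$ within distance $2\epsilon\ell$ of $\partial C$ has measure at most $2\epsilon\ell$ times the perimeter of $C$. This perimeter is at most that of $B_\ell(y)$.
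\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{main}.(2)]
\textbf{Step 1.} We find $z\in\partial\Omega$ and a unit vector $e$ such that $|\sigma^*e|^2=2\kappa\,e\cdot ae$ and the domains $\Omega^{(\ell)}:=(\Omega-z)/\ell$ satisfy
\begin{equation}\label{blow}
d\big(x,\bR^d\setminus\Omega^{(\ell)}\big)\to\max(x\cdot e,0)\quad\text{locally uniformly as }\ell\to0\,.
\end{equation}
In a bounded $C^1$-domain, every unit vector is the inner normal at some boundary point, so we may take an $e$ that gives equality in \eqref{coef}.
For $a=I$, $\sigma=\sqrt{2\kappa}\,I$, every $e$ gives equality. In this case we take $x_0\in\Omega$, a nearest point $z\in\partial\Omega$, and $e:=(x_0-z)/|x_0-z|$. The sets $\Omega^{(\ell)}$ contain balls that increase to $H:=\{x\cdot e>0\}$. This forces the vectors in \eqref{flat} to tend to $e$ as $r,\delta\to0$, and \eqref{blow} follows.

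By \eqref{blow}, a path that stays in $H$ stays in $\Omega^{(\ell)}$ for all small $\ell$. We combine this fact with Brownian scaling and Fatou's lemma in the next two steps.

\textbf{Step 2.} Suppose that $(Z_b)$ holds for some $b\geq1+\lambda_\kappa(p)$. By Theorem \ref{reduction}.(3), we may assume that the inequality is strict.
Since $2\leq1+\lambda_\kappa(p)<2p$, interpolation of the weights with $(Z_2)$ allows us to assume also that $b<2p$.
Theorem \ref{criterion}.(2) then gives $\QSD(p,\beta)$ for some $\beta>1+\lambda_\kappa(p)$. Take $y=z$ in \eqref{Q2} and let $\ell\to0$ to get
$$
\int_{B_1(0)\cap\{0<x\cdot e<\epsilon\}}\bE S_1^H(1,x)^p\dd x\leq N\epsilon^\beta\,.
$$
By the choice of $e$, $S^H_1(1,x)$ has the law of $\sS\big(x\cdot e/\sqrt{2e\cdot ae}\big)$. As $\sS$ is nondecreasing, we conclude that $\bE\sS(c\epsilon)^p\leq N\epsilon^{\beta-1}$. This contradicts \eqref{lambda}.

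\textbf{Step 3.} We show that $(Z_b)$ implies $b>1$. The constant in $(Z_b)$ is the same for all $\Omega^{(\ell)}$.
Take $T=2$ and a non-random function $0\leq f\in C_c^\infty(H\cap B_1(0))$.
Letting $\ell\to0$, we obtain \eqref{Z} for $\cG f$ in the domain $H$. By Jensen's inequality it also holds for $v:=\bE\,\cG f$, which solves $v_t=a^{ij}D_{ij}v+f$ in $H$ with zero initial and boundary values.
The reflection formula for the heat kernel gives $v\geq c\int(y\cdot e)f(y)\dd y$ on $[1,2]\times B_{1/2}(e)$. Therefore
$$
\int_H(y\cdot e)f\dd y\leq N\Big(\int_H\big((y\cdot e)f\big)^p(y\cdot e)^{p-b}\dd y\Big)^{1/p}\,.
$$
By duality, $\int_0^1r^{-(p-b)/(p-1)}\dd r<\infty$, which means $b>1$.
\end{proof}

\section{Application II - Fat exterior and boundary H\"older continuity}\label{appII}

\subsection{The volume density condition}
We first record an embedding.

\begin{lemma}\label{embed}
Let $p>2$, $0<\alpha\leq1-d/p$, and $\theta=-2-\alpha p$. If $u\in\bH^2_{p,\theta}$ solves \eqref{spde}, then $u$ has a continuous version, and
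$$
\bE\sup_{t\leq T}\Big(\sup_\Omega\rho^{-\alpha}|u(t)|+[u(t)]_{C^{0,\alpha}(\Omega)}\Big)^p\leq N\big(\|u\|^p_{2,\theta}+\|f\|^p_{0,\theta+2p}+\|g\|^p_{1,\theta+p}\big)\,.
$$
\end{lemma}

\begin{proof}
We use \cite[Theorem 7.2]{Kr99b}: if $\mathrm dv=v'\dd t+v''^k\dd w^k_t$ on $[0,2]\times\bR^d$ and $v(0)=0$, then $v$ is continuous in $W^1_p$, and
$$
\bE\sup_{t\leq2}\|v\|^p_{W^1_p}\leq N\,\bE\int_0^2\big(\|v\|^p_{W^2_p}+\|v'\|_{L_p}^p+\|v''\|^p_{W^1_p}\big)\dd t\,.
$$
A partition of unity in time extends this to intervals of any length. Apply it to the functions \eqref{vn}, multiply by $\ee^{n(\theta+2)}$, and sum over $n$. This bounds $\bE\sup_t\|u(t)\|^p_{H^1_{p,\theta+2}}$.
Since $\theta+2=-\alpha p$, the norm of $H^1_{p,\theta+2}$ controls $\sup\rho^{-\alpha}|u|+[u]_{C^{0,\alpha}}$ by \cite[Theorem 4.3]{Lo} (see also \cite[Section 3.2]{Seo1}).
\end{proof}

The next proof counts the scales at which the noise has moderate size, an idea taken from \cite{Kr03,Ger}.

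\begin{proof}[Proof of Theorem \ref{density}]
By Theorem \ref{general} and Lemma \ref{embed}, it suffices to prove $\QSD(p,c_1\log p)$ for large $p$. We do so with $\ell_\epsilon=\infty$, and by scaling we may take $\ell=1$.

Let $2^{-n-1}<\epsilon\leq2^{-n}$ and $x\in\Omega_\epsilon$, and let $z\in\partial\Omega$ be nearest to $x$. Put $t_k:=t-4^{-k}$ for $0\leq k\leq n$, and $t_{n+1}:=t$. Define
$$
R_k:=2^k|X_{t_k}-z|\,,\qquad A_k:=2^k|\xi_{t_{k+1}}-\xi_{t_k}|\,,\qquad A'_k:=2^k|\xi'_{t_{k+1}}-\xi'_{t_k}|\,.
$$
Then $R_{n+1}\leq2$ and $R_k\leq R_{k+1}/2+A_k+A_k'$.

For $\Lambda\geq1$, let $E$ be the event $\sum_{k=0}^n(A_k+A'_k)>\Lambda(n+1)$. By \eqref{tail}, successive conditioning, and Chebyshev's inequality for $\exp\big(c\sum(A_k+A_k')^2\big)$,
$$
\bE\big[\bP'(E)\,\big|\,\cF_s\big]\leq\big(N\ee^{-c\Lambda^2}\big)^{n+1}\qquad\text{for }s\leq t-1\,.
$$
Call $k\leq n$ \emph{good} if $R_{k+1}+A_k\leq14\Lambda$. Outside $E$ we have $\sum_{k=0}^n(R_{k+1}+A_k)\leq7\Lambda(n+1)$, so at least half of the indices are good.

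For fixed $\omega$, whether $k$ is good is determined by the path on $[t_{k+1},t]$. Given this part of the path, if $k$ is good, then the density of $X_{t_k}$ is at least $2^{kd}\ee^{-N\Lambda^2}$ on $B_{2^{-k}}(z)$. Hence $X_{t_k}\notin\Omega$ with conditional probability at least $\ee^{-N_1\Lambda^2}$, where $N_1=N_1(d,\nu,\kappa,\epsilon_0)$. It follows that
$$
S_1(t,x)\leq\bP'(E)+\big(1-\ee^{-N_1\Lambda^2}\big)^{n/2}\,.
$$
Choose $\Lambda^2=(\log p)/(2N_1)$. For large $p$ we obtain
$$
\bE\big[S_1(t,x)^p\,\big|\,\cF_s\big]\leq2^p\big((Np^{-c})^{n+1}+\ee^{-n\sqrt p/2}\big)\leq N(p)\,\epsilon^{c_1\log p}\,.
$$
This gives \eqref{Q1} and \eqref{Q2} with a constant function $m$.
\end{proof}

\subsection{The optimal exponent on the half-line}
The formula for $\alpha_\kappa$ has the same form as the speed of the extreme particle in a branching random walk \cite{Bi}. The proof of optimality follows this analogy.

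\begin{proof}[Proof of Theorem \ref{holder}]
Proposition \ref{values} shows that $0<\alpha_\kappa<1$.

(1) Choose $p>2$ with $2+\alpha p<\lambda_\kappa(p)$. Then $\theta=-2-\alpha p$ satisfies \eqref{range} with $d=1$. Since $\theta+p>0$, the norms $\|f\|_{0,\theta+2p}$ and $\|g\|_{1,\theta+p}$ are finite. Apply Theorem \ref{main}.(1) and Lemma \ref{embed}.

(2) Fix $\alpha_\kappa<\alpha_1<\alpha_2<\alpha$. We use the variables $Y_t(x)$ of Lemma \ref{FKG}.

\textbf{Step 1.} We claim that there are $I<2$ and arbitrarily small $x$ such that
\begin{equation}\label{LD}
\bP\big(\sS(x)\geq x^{\alpha_1}\big)\geq x^I\,.
\end{equation}
For $y\in(0,1)$ and $p\geq0$, put $\lambda^y(p):=\log\bE Y_1(y)^p/\log y$. These functions are concave and nondecreasing, and they vanish at $0$. By Lemma \ref{FKG}.(1), they converge to $\lambda_\kappa$ as $y\to0$, hence locally uniformly on $(0,\infty)$.

By Proposition \ref{values}.(3), there is $p_1>1$ with $\lambda_\kappa(p_1)<\alpha_1p_1$. For small $y$, we then have $\lambda^y(p)\leq\alpha_1p$ for $p\geq p_1$, and $\lambda^y(p)\leq3/2$ for $p\leq1$. On $[1,p_1]$ we have $\lambda_\kappa(p)-\alpha_1p\leq2-(\alpha_1-\alpha_\kappa)$. So we can fix $y$ with
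$$
I_0:=\sup_{p\geq0}\big(\lambda^y(p)-\alpha_1p\big)<2\,.
$$
By Cram\'er's theorem \cite[Section 2.2]{DZ}, the product of $n$ independent copies of $Y_1(y)$ is at least $y^{n\alpha_1}$ with probability $y^{n(I_0+o(1))}$. By Lemma \ref{FKG}.(2), \eqref{LD} holds for $I\in(I_0,2)$ and $x=y^n$ with $n$ large.

\textbf{Step 2.} We construct exceptional times. Take $x$ as in \eqref{LD}, and put
$$
q:=\sqrt2\,x\,,\qquad J:=\lfloor1/(2q^2)\rfloor\,,\qquad t_j:=1+2jq^2\quad(0\leq j<J)\,.
$$
Let $\chi:=1_{[1,\infty)}$, and let $A_j$ be the event $P_{0,t_j}\chi(q)\geq q^{\alpha_2}$.
By time reversal, $P_{0,t_j}\chi(q)$ has the law of $Y_{t_j}(q)$. By Lemma \ref{FKG}.(1) and \eqref{LD}, $\bP(A_j)\geq x^I/2$ if $x$ is small. Since $I<2$, we can fix $x$ so that
$$
\sum_j\bP(A_j)\geq2\,.
$$
Define events $E_n$, depending on the Wiener process $w$ on $[0,2]$, as follows. Let $E_0$ be the sure event, and put
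$$
E_{n+1}:=\bigcup_j\big(A_j\cap E_n^j\big)\,,
$$
where $E^j_n$ is the event $E_n$ for the Wiener process $r\mapsto q^{-1}(w_{t_j+q^2r}-w_{t_j})$.
The function $P_{s,t}\chi$ is nondecreasing in $x$. Hence, by scaling, the identity $P_{s,t}=P_{r,t}P_{s,r}$, and induction,
\begin{equation}\label{chain}
\text{on $E_n$ there is $t\in[0,2]$ with }P_{0,t}\chi(q^n)\geq q^{n\alpha_2}\,.
\end{equation}
Put $\pi_n:=\bP(E_n)$, and let $C_j$ be the complement of $\bigcup_{i<j}(A_i\cap E_n^i)$. The event $A_j\cap C_j$ belongs to $\cF_{t_j}$, and $E^j_n$ is independent of $\cF_{t_j}$. Decomposing according to the first successful index, we get
$$
\pi_{n+1}=\pi_n\sum_j\bP(A_j\cap C_j)\geq\pi_n(2-J\pi_{n+1})\,.
$$
Thus $\pi_{n+1}\geq2\pi_n/(1+J\pi_n)$, and by induction $\pi_n\geq1/J$ for all $n$. So, with probability at least $1/J$, infinitely many $E_n$ occur.

\textbf{Step 3.} By Lemma \ref{FK} and approximation, $u=\cG f$ almost everywhere. The function $u$ is continuous and $\cG f$ is lower semicontinuous, so almost surely $u\geq\cG f$ everywhere.

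A given interval $(t_1,t_2)$ contains infinitely many disjoint windows $[t_0,t_0+2r^2]$. By independence, almost surely there is a window in which the rescaled events $E_n$ occur for infinitely many $n$. Fix such an $\omega$ and such a window.
With positive $\bP'$-probability, independent of $y$, the backward path from $(t_0,y)$ stays within distance $r$ of $y$. Hence $\cG f(t_0,y)\geq c(1+y)^{-3}$ for all $y\geq r$.
By \eqref{chain}, for infinitely many $n$ there is $t$ in the window with
$$
u(t,rq^n)\geq P_{t_0,t}\big[\cG f(t_0,\cdot)\big](rq^n)\geq c(1+n)^{-3}\big(q^{n\alpha_2}-\bP'(X_{t_0}>n)\big)\,.
$$
Here $\bP'(X_{t_0}>n)\leq N\ee^{-cn^2}$, and the constants depend on $\omega$ and the window but not on $n$. As $\alpha_2<\alpha$, the function $x^{-\alpha}u$ is unbounded. It remains to let $t_1$ and $t_2$ run over the rationals.
\end{proof}

\appendix
\section{Auxiliary results on the exponent}

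Put $Z:=\sqrt\kappa\,W+\sqrt{1-\kappa}\,B$. For $x\in(0,1)$ and $t\in[1,2]$, define
$$
Y_t(x):=\bP\big(x+Z_r>0\text{ for all }r\in[0,t]\,,\ x+Z_t\geq1\,\big|\,W\big)\,.
$$
Note that $0<Y_1(x)\leq\sS(x)$.

\begin{lemma}\label{FKG}\,
\begin{enumerate}
\item There is $c=c(\kappa)>0$ such that, for all $y>0$,
$$
\bP\big(Y_t(x)\geq cy\big)\geq\tfrac12\,\bP\big(\sS(x/\sqrt t)\geq y\big)\,.
$$
\item For $x_1,\ldots,x_n\in(0,1)$, $\sS(x_1\cdots x_n)$ is stochastically at least the product of independent random variables with the laws of $Y_1(x_1),\ldots,Y_1(x_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Bounded nondecreasing functionals of a Brownian path are positively correlated (the FKG inequality).
Let $S$ be the conditional probability of survival on $[0,t]$. It has the law of $\sS(x/\sqrt t)$ and is nondecreasing in $W$.
The FKG inequality for $B$ gives $Y_t(x)\geq S\cdot\bP(\sqrt{1-\kappa}\,B_t\geq1)\geq cS$ on $\{W_t\geq0\}$. The FKG inequality for $W$ gives $\bP(S\geq y,\,W_t\geq0)\geq\frac12\bP(S\geq y)$.

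(2) Put $y_k:=x_{k+1}\cdots x_n$, with $y_n:=1$. Run the path through consecutive time intervals of lengths $y_1^2,\ldots,y_n^2$. In the $k$-th interval, require it to stay positive and to end at height at least $y_k$.
If it starts there at height at least $y_{k-1}=x_ky_k$, then the conditional probability of this event is at least a rescaled copy of $Y_1(x_k)$. These copies depend on disjoint increments of $W$, and the total time is at least $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{values}]
By Lemma \ref{FKG}, $\bE\sS(x_1x_2)^p\geq c(p,\kappa)\,\bE\sS(x_1)^p\,\bE\sS(x_2)^p$. Since $\sS$ is positive and nondecreasing, Fekete's lemma shows that the limit \eqref{lambda} exists and is finite.

(1) Concavity follows from H\"older's inequality, and monotonicity from $\sS\leq1$. The reflection principle gives $\bE\sS(x)\simeq x$ for $x\leq1$. If $\kappa=0$, then $\sS$ is not random.

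(2) $\bE\sS(x)^n$ is the probability that $n$ Brownian motions with pairwise correlation $\kappa$, started at $x$, stay positive until time $1$. After a linear change of variables, it is the survival probability of a standard Brownian motion in the cone
$$
C_n:=\{y\in\bR^n\,:\,y\cdot e_i>0\text{ for all }i\}\,,\qquad|e_i|=1\,,\quad e_i\cdot e_j=\kappa\quad(i\neq j)\,.
$$
Its dihedral angles are $\arccos(-\kappa)$. The survival probability in a Lipschitz cone up to time $t$ is comparable to $t^{-\lambda/2}$ for large $t$, where $\lambda$ is the degree of the positive homogeneous harmonic function $h$ that vanishes on the boundary \cite{BS}.
Hence $\lambda_\kappa(n)=\lambda$, and separation of variables gives the assertion.

(3) By monotonicity, it suffices to consider integers $p=n$. The function $h$ satisfies $-\Delta h+y\cdot\nabla h=\lambda h$. Since $h>0$, we have
\begin{equation}\label{OU}
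\lambda_\kappa(n)=\inf\Big\{\int|\nabla v|^2\dd G\Big/\int v^2\dd G\ :\ v=0\text{ outside }C_n\Big\}\,,
\end{equation}
where $G$ is the standard Gaussian measure. The infimum is unchanged if $C_n$ is replaced by the cone
$$
C_n':=\big\{(w,y)\in\bR\times\bR^n\,:\,\sqrt\kappa\,w+\sqrt{1-\kappa}\,y_i>0\text{ for all }i\big\}\,,
$$
which is isometric to $C_n\times\bR$. Put $k:=\sqrt{(1-\kappa)/\kappa}$.

For the lower bound, let $v$ vanish outside $C_n'$ and satisfy $\int v^2\dd G=1$. Jensen's inequality and the logarithmic Sobolev inequality \cite{Gr} give
$$
\log\frac1{G(C_n')}\leq\int v^2\log v^2\dd G\leq2\int|\nabla v|^2\dd G\,.
$$
For $\eta\in(0,1)$, put $s:=\sqrt{2(1-\eta)\log n}$. On $C_n'$, either $w>ks$ or all $y_i>-s$. Hence, for large $n$,
$$
G(C_n')\leq\ee^{-k^2s^2/2}+\exp(-n^{\eta/2})\leq2n^{-(1-\eta)k^2}\,.
$$
Therefore $\liminf\lambda_\kappa(n)/\log n\geq k^2/2$.

For the upper bound, put $s:=\sqrt{2\log n}+1$, and use $v=v_1(w)v_2(y)$ in \eqref{OU}, where
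$$
v_1:=\ee^{w^2/4}\sin\big(\pi(w-ks)\big)1_{[ks,ks+1]}(w)\,,\qquad v_2:=\min\big(1,(s+\min_iy_i)^+\big)\,.
$$
This function vanishes outside $C_n'$, and its Rayleigh quotient is the sum of those of $v_1$ and $v_2$.
The quotient of $v_1$ is at most $(\pi+(ks+1)/2)^2$. The quotient of $v_2$ is at most $2$, because $|\nabla v_2|\leq1$ and $G(v_2=1)\geq1/2$.
Therefore $\limsup\lambda_\kappa(n)/\log n\leq k^2/2$.
\end{proof}

\end{document}
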